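# Explicit, Fully Discrete Entropy Conservative Schemes of Arbitrary Order for Non-Linear Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work constructs explicit, fully discrete schemes of arbitrary order that conserve the primary quantities and a given convex entropy exactly. They exist for every system of conservation laws with such an entropy, in any space dimension. Explicit means that each new nodal value is a function of a bounded number of neighboring old values, so there is no globally coupled solve and no global relaxation parameter. We first show that a translation invariant difference scheme of this kind is impossible for non-linear scalar laws and for the Euler equations, however wide its stencil. We then remove the obstruction by advancing the solution through a fixed number of stages, each of which decouples into small patches. The resulting scheme satisfies an entropy equality at every node and is invertible. It applies to uniform finite difference grids and to conforming or non-conforming element meshes. We prove high-order convergence to smooth periodic solutions under a condition $\Delta t\le\lambda_0h$.

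**Keywords:** Entropy Conservation · Explicit Time Integration · Summation-by-Parts · Flux Differencing · Non-Linear Hyperbolic Conservation Laws

## 1 Introduction

Entropy conservative (EC) discretizations are a standard starting point for robust high-order approximations of hyperbolic systems. With time kept continuous, they are available at every order and on very general grids. Once time is discretized, two properties are desirable:

1. The entropy is still conserved exactly, so that it changes only through dissipation that is added on purpose.
2. The update has a finite domain of dependence, like the differential equation.

To our knowledge, no scheme with both properties was known for general non-linear systems. This work shows that they are incompatible for ordinary translation invariant difference schemes, and compatible at every order once this invariance is given up.

We begin with the semi-discrete theory and the known fully discrete approaches. We then prove the obstruction.

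### 1.1 Semi-Discrete Entropy Conservative Schemes

On the unit torus in $d$ dimensions we consider

$$u_t+\sum_{\nu=1}^d\partial_{x_\nu}f^\nu(u)=0, \tag{1.1}$$

with smooth fluxes on an open convex set $U\subset\mathbb R^m$. We assume that there is a smooth entropy $\eta$ with positive definite Hessian and entropy fluxes $F^\nu$, so that $(F^\nu)'=\eta'(f^\nu)'$. The relative entropy is

$$\eta(a|b)=\eta(a)-\eta(b)-\eta'(b)(a-b).$$

The entropy variables $v=\nabla\eta(u)$ are in one-to-one correspondence with $u$, and we regard all quantities as functions of $v$ when convenient. With the potentials $\varphi=v^Tu-\eta$ and $\psi^\nu=v^Tf^\nu-F^\nu$ we form the space-time vectors

$$\mathbf f=(u,f),\qquad \mathbf F=(\eta,F),\qquad \boldsymbol\psi=(\varphi,\psi).$$

Componentwise, $\mathbf f=\nabla_v\boldsymbol\psi$ and $\mathbf F=v^T\mathbf f-\boldsymbol\psi$. A dot denotes contraction over space or space-time indices.

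An EC flux in the sense of Tadmor [23, 24] is a smooth symmetric function $\mathbf f^\#=(u^\#,f^\#)$ of two entropy variables with

$$\mathbf f^\#(a,a)=\mathbf f(a),\qquad (a-b)^T\mathbf f^\#(a,b)=\boldsymbol\psi(a)-\boldsymbol\psi(b). \tag{1.2}$$

Such a flux exists near any compact set of states. Indeed, cut off $\boldsymbol\psi$ outside a neighborhood of the set and take $\int_0^1\nabla_v\boldsymbol\psi(a+\mu(b-a))\,d\mu$. The function

$$\mathbf F^\#(a,b)=\tfrac12(a+b)^T\mathbf f^\#(a,b)-\tfrac12\big(\boldsymbol\psi(a)+\boldsymbol\psi(b)\big)$$

is symmetric and consistent with $\mathbf F$. We write $F^\#$ for its spatial part. From (1.2) and symmetry,

$$a^T\mathbf f^\#(a,b)=\mathbf F^\#(a,b)+\boldsymbol\psi(a),\qquad \partial_b\mathbf f^\#(a,a)=\tfrac12\mathbf f'(a). \tag{1.3}$$

A grid consists of nodes $x_i=hy_i$, $i\in I$, with positive weights $h^dw_i$. Nodes may coincide, as they do in discontinuous Galerkin methods. We work in the scaled variable $y=x/h$ and put $\lambda=\Delta t/h$. The polynomials in $y$ of degree at most $k$ form the space $\mathcal P_k$. They are always read in local Euclidean coordinates.

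A periodic summation-by-parts (SBP) operator of degree $p$ is a local family of vectors $S_{ij}=-S_{ji}\in\mathbb R^d$ with $\sum_jS_{ij}\chi(y_j)=w_i\nabla\chi(y_i)$ for $\chi\in\mathcal P_p$. It defines the flux differencing scheme [6, 14]

$$hw_i\frac{du_i}{dt}+2\sum_jS_{ij}\cdot f^\#(v_i,v_j)=0. \tag{1.4}$$

By (1.3), this scheme conserves the entropy. Only the antisymmetry and the row sums of the coefficients matter here. Friedrich et al. [8] used two-point fluxes between all pairs of nodes, with suitably compatible weights, to couple non-matching element faces. We will use such a coupling between nodes that sit at different times.

### 1.2 Fully Discrete Schemes

We call a one-step scheme $u^{n+1}=Tu^n$ *entropy conservative* if, for all data in its domain,

$$\sum_iw_i(Tu)_i=\sum_iw_iu_i,\qquad \sum_iw_i\eta\big((Tu)_i\big)=\sum_iw_i\eta(u_i). \tag{1.5}$$

We call it *explicit* if $(Tu)_i$ depends only on the $u_j$ with $|y_j-y_i|\le R$, where $R$ is independent of $h$. As for Godunov's scheme, the evaluation may involve algebraic equations of bounded size.

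Explicit Runge–Kutta methods applied to (1.4) do not satisfy (1.5) in general [16, 24]. The known remedies fall into four groups.

- *Implicit methods.* LeFloch, Mercier and Rohde [14] constructed fully discrete EC schemes of high order that couple the whole grid. In the space-time SBP method [7], exact conservation also couples all time slabs, while upwinding in time dissipates entropy.
- *Relaxation.* The methods [9, 13, 22] enforce (1.5) with one parameter that depends on the entire solution. A local entropy balance is named as a desirable extension in [22]. The local variant [21] gives inequalities, and its authors note that it cannot in general impose a global equality.
- *Limiting.* Recent explicit high-order schemes satisfy fully discrete entropy inequalities, e.g. [26, 27]. They do not give equality.
- *Additional unknowns.* Entropic lattice Boltzmann schemes [12], available up to fourth order [1], are local. They control a kinetic entropy of auxiliary distribution functions, which agrees with $\eta$ only at equilibrium. The schemes in [15] carry the entropy as a separate unknown.

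### 1.3 Interaction of Translation Invariance with Entropy Conservation

Take the Cartesian grid, $y_j=j\in\mathbb Z^d$ and $w_j=1$, and a scheme

$$(Tu)_j=G\big((u_{j+k})_{k\in\Sigma}\big) \tag{1.6}$$

with a finite stencil $\Sigma$. Let $G_k(\bar u)$ be the Jacobian of $G$ with respect to its $k$-th argument at the constant state $\bar u$. First-order consistency requires

$$\sum_kk_\nu G_k(\bar u)=-\lambda\,(f^\nu)'(\bar u),\qquad \nu=1,\dots,d. \tag{1.7}$$

**Theorem 1.** *Let $G$ be $C^1$ near the constant state $\bar u$ and satisfy (1.7). Assume (1.5) for data near $\bar u$ on all sufficiently large periodic grids. Then*

$$\lambda\operatorname{tr}(f^\nu)'(\bar u)\in\mathbb Z,\qquad \nu=1,\dots,d.$$

*Hence such a scheme can exist on a connected open set of states only if these traces are constant there.*

*Proof.* By (1.5) and translation invariance, $T$ fixes constants and conserves $\sum_j\eta(u_j|\bar u)$. Insert $u=\bar u+\varepsilon z$ and compare the terms of order $\varepsilon^2$. The linearized scheme preserves $\sum_jz_j^T\eta''(\bar u)z_j$. Its symbol $\hat G(\xi)=\sum_kG_ke^{\mathrm ik\cdot\xi}$ therefore satisfies

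$$\hat G(\xi)^*\eta''(\bar u)\hat G(\xi)=\eta''(\bar u)$$

on a dense set of frequencies, and hence everywhere.

So $\theta\mapsto\det\hat G(\theta e_\nu)$ is a trigonometric polynomial of modulus one. If its lowest and highest frequencies differed, its squared modulus would contain their difference. Thus it is a monomial. Since $\hat G(0)$ is the identity, it equals $e^{\mathrm iN\theta}$ with $N\in\mathbb Z$. Differentiation at $\theta=0$ gives $\sum_kk_\nu\operatorname{tr}G_k=N$, and (1.7) completes the proof. ∎

For a scalar law the trace is $(f^\nu)'$. For the shallow water and Euler equations it is $d+1$ and $d+2$ times the $\nu$-th velocity component, respectively. So every non-linear scalar law and both systems are excluded. The trace vanishes for the $p$-system, which we treat in Appendix A.

The determinant argument is classical for lossless filter banks [25] and quantum walks [11, 19]. In the theory of reversible cellular automata, the standard device is to alternate between partitions into blocks [17]. We will do the same.

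Section 2 states the main result and constructs the scheme. Section 3 proves its accuracy and convergence.

## 2 Explicit Entropy Conservative Schemes

Fix an integer $p\ge1$. We consider grids that satisfy the following conditions with a constant $\kappa\ge1$ independent of $h$.

**(G1)** The weights satisfy $\kappa^{-1}\le w_i\le\kappa$. Each ball of radius $\kappa$ contains a node $y_i$, and each ball of radius one contains at most $\kappa$ nodes.

**(G2)** There are vectors $c_{ij}\in\mathbb R^d$ with $|c_{ij}|\le\kappa$, vanishing for $|y_i-y_j|>\kappa$, such that

$$\sum_ic_{ij}=0,\qquad \sum_jc_{ij}\Omega(y_j)=w_i\nabla\Omega(y_i)\quad\text{for }\Omega\in\mathcal P_{2p}.$$

On the Cartesian grid, central differences give (G2) for every $p$. Appendix B shows that (G2) also holds when the nodes and weights form an elementwise quadrature of degree $2p-1$. This covers Legendre–Gauss–Lobatto (LGL) elements of bounded degrees $\ge p$ on quasi-uniform rectangular meshes, conforming or not.

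**Theorem 2.** *Let $K\subset U$ be compact and assume (G1) and (G2). There are $R,h_0>0$ depending only on $d,p,\kappa$, and $\lambda_0>0$ depending also on $K$ and the system, with the following property. For $h\le h_0$ and $0<\lambda\le\lambda_0$ there is a smooth map $T:K^I\to U^I$ such that:*

*(a) $T$ is explicit with radius $R$. It is injective, and its inverse is explicit with the same radius.*

*(b) At every node,*

$$w_i\big((Tu)_i-u_i\big)+\lambda\sum_j\hat f_{ij}=0,\qquad w_i\big(\eta((Tu)_i)-\eta(u_i)\big)+\lambda\sum_j\hat F_{ij}=0. \tag{2.1}$$

*The fluxes are antisymmetric in $i,j$, vanish for $|y_i-y_j|>R$, and depend only on data within distance $R$ of $y_i$. On constant data they equal $2S_{ij}\cdot f$ and $2S_{ij}\cdot F$, where $S$ is an SBP operator of degree $p$. In particular, (1.5) holds.*

*(c) If $\bar u^n$ are the nodal values at time $n\Delta t$ of a $K$-valued $C^{p+1}$ solution of (1.1) on $[0,t_*]$, then for small $h$*

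$$\max_i|(T\bar u^n)_i-\bar u_i^{n+1}|\le C\Delta t\,h^p.$$

*(d) If moreover $p>d/2$ and the solution takes values in the interior of $K$, then for small $h$ the iterates $u^n=T^n\bar u^0$ exist for $n\Delta t\le t_*$, and*

$$\Big(h^d\sum_iw_i|u_i^n-\bar u_i^n|^2\Big)^{1/2}\le Ch^p.$$

*The constants $C$ are independent of $h$ and $\lambda$.*

Parts (a) and (b) require no smoothness of the data. Throughout, $C$ and $c$ denote positive constants independent of $h$, $\lambda$ and the position in the grid.

### 2.1 Stages and Sweeps

Within one step let $\tau=(t-t^n)/\Delta t$, so that (1.1) reads $u_\tau+\lambda\nabla\cdot f=0$. On a moving front $\tau=\tau(y,\theta)$ a smooth solution satisfies

$$\partial_\theta(u-\lambda\nabla\tau\cdot f)+\lambda\nabla\cdot(\tau_\theta f)=0. \tag{2.2}$$

No flux passes through points where $\tau_\theta=0$. Thus, separate parts of the front can be advanced independently. This is the principle of tent pitching [5, 10] and of the multisymplectic diamond scheme [18]. The form (2.2) is that of Gopalakrishnan, Schöberl and Wintersteiger [10].

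We need a version that uses only nodes and weights. Each node carries a time $\tau_i$ and a vector $b_i$, which plays the role of $w_i\nabla\tau$. Let $\mathcal P_k^+$ be the polynomials of total degree at most $k$ in $(y,\tau)$.

A *stage* consists of

- a partition of the nodes into *patches*,
- functions $\tau_i(\theta)\in[0,1]$ and $b_i(\theta)\in\mathbb R^d$, affine in $\theta\in[0,1]$,
- vectors $q_{ij}=-q_{ji}\in\mathbb R^d$ that vanish unless $i$ and $j$ lie in the same patch.

We require, for all $i$, all $\theta$ and all $\chi\in\mathcal P_p^+$,

$$2\sum_jq_{ij}\,\chi(y_j,\tau_j)=\Big[b_i'\chi+2\tau_i'\big(w_i\nabla\chi+b_i\partial_\tau\chi\big)\Big](y_i,\tau_i). \tag{2.3}$$

The choice $\chi=1$ gives

$$2\sum_jq_{ij}=b_i'. \tag{2.4}$$

A *sweep* is a sequence of $L$ stages, each starting from the values $(\tau_i,b_i)$ at which the previous one ended. It leads from $(\tau_i,b_i)=(0,0)$ to $(\tau_i,b_i)=(1,0)$. We require that $L$, the patch diameters, $|b_i|$ and $|q_{ij}|$ are bounded independently of $h$. By (G1), so is the number of nodes in a patch.

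We first assume that a sweep is given. Sweeps are constructed in Secs. 2.3 and 2.4.

### 2.2 The Update on a Single Patch

Let $\mathcal K_r$ be the closed $r$-neighborhood of $v(K)$. Fix $r>0$ with $\mathcal K_{3r}\subset v(U)$, and fix an EC flux near $\mathcal K_{3r}$. With the space-time normal $\mathbf n_i(\theta)=(w_i,-\lambda b_i(\theta))$ define

$$A_i(\theta,v)=\mathbf n_i\cdot\mathbf f(v),\qquad H_i(\theta,v)=\mathbf n_i\cdot\mathbf F(v),\qquad \Phi_i(\theta,v)=\mathbf n_i\cdot\boldsymbol\psi(v).$$

Then $A_i=\nabla_v\Phi_i$ and $H_i=v^TA_i-\Phi_i$. At both ends of the sweep, $A_i=w_iu$ and $H_i=w_i\eta$. Since $\varphi''=(\eta'')^{-1}$, the Hessian $\Phi_i''$ in $v$ is uniformly positive definite on $\mathcal K_{3r}$ for small $\lambda$.

The relative entropy on the front is

$$\begin{aligned}e_i(\theta;v|V)&=\Phi_i(\theta,V)-\Phi_i(\theta,v)-A_i(\theta,v)^T(V-v)\\&=H_i(\theta,v)-\big[V^TA_i(\theta,v)-\Phi_i(\theta,V)\big]\\&=H_i(\theta,v)-H_i(\theta,V)-V^T\big[A_i(\theta,v)-A_i(\theta,V)\big].\end{aligned} \tag{2.5}$$

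If the segment from $v$ to $V$ lies in $\mathcal K_{3r}$, then $e_i$ is comparable to $|V-v|^2$. As in the Morse lemma, Taylor's formula writes it as a square, $e_i=\frac12|\zeta_i|^2$, with the smooth vector

$$\zeta_i(\theta;v|V)=\Big(2\int_0^1(1-\mu)\,\Phi_i''\big(\theta,v+\mu(V-v)\big)\,d\mu\Big)^{1/2}(V-v).$$

Choose an **odd** integer $s\ge p+1$. Let $0=\theta_0<\dots<\theta_s=1$ be the LGL nodes, $\omega_k$ their weights, and $Q$ the product of the mass and derivative matrices. Thus $\sum_lQ_{kl}g(\theta_l)=\omega_kg'(\theta_k)$ for polynomials $g$ of degree at most $s$, and

$$Q+Q^T=B=\operatorname{diag}(-1,0,\dots,0,1).$$

Put $\mathbf a^i_{kl}=\frac12(Q_{kl}-Q_{lk})\big(\mathbf n_i(\theta_k)+\mathbf n_i(\theta_l)\big)$. These vectors are antisymmetric in $k,l$. Since $Q-Q^T=2Q-B$,

$$\sum_l\mathbf a^i_{kl}=\omega_k\mathbf n_i'-B_{kk}\mathbf n_i(\theta_k). \tag{2.6}$$

On a patch $P$ we are given incoming values $v_i^-$. We seek outgoing values $v_i^+$ and internal values $V_{ik}$, for $i\in P$ and $0\le k\le s$, such that

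$$\sum_l\mathbf a^i_{kl}\cdot\mathbf f^\#(V_{ik},V_{il})+2\lambda\omega_k\sum_jq_{ij}\cdot f^\#(V_{ik},V_{jk})=\delta_{k0}A_i(0,v_i^-)-\delta_{ks}A_i(1,v_i^+), \tag{2.7}$$

$$\zeta_i(1;v_i^+|V_{is})=\zeta_i(0;v_i^-|V_{i0}). \tag{2.8}$$

Equation (2.7) is space-time flux differencing as in [7]. The usual upwind closure $v_i^+=V_{is}$ would lose the entropy contained in the jump at $\theta=0$. The closure (2.8) returns exactly this amount through a jump at $\theta=1$.

**Lemma 1.** *Every solution of (2.7)–(2.8) satisfies, for each $i\in P$,*

$$A_i(1,v_i^+)-A_i(0,v_i^-)+2\lambda\sum_{j,k}\omega_k\,q_{ij}\cdot f^\#(V_{ik},V_{jk})=0, \tag{2.9}$$

$$H_i(1,v_i^+)-H_i(0,v_i^-)+2\lambda\sum_{j,k}\omega_k\,q_{ij}\cdot F^\#(V_{ik},V_{jk})=0. \tag{2.10}$$

*Consequently,*

$$\sum_{i\in P}A_i(1,v_i^+)=\sum_{i\in P}A_i(0,v_i^-),\qquad \sum_{i\in P}H_i(1,v_i^+)=\sum_{i\in P}H_i(0,v_i^-). \tag{2.11}$$

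*Proof.* Sum (2.7) over $k$. The first term vanishes by antisymmetry, which gives (2.9).

Next, multiply (2.7) by $V_{ik}^T$, sum over $k$ and apply (1.3). The terms $\mathbf a^i_{kl}\cdot\mathbf F^\#$ cancel by antisymmetry. By (2.4) and (2.6), the terms with potentials add up to

$$\sum_k\Big[\big(\omega_k\mathbf n_i'-B_{kk}\mathbf n_i(\theta_k)\big)\cdot\boldsymbol\psi(V_{ik})+\lambda\omega_kb_i'\cdot\psi(V_{ik})\Big]=\Phi_i(0,V_{i0})-\Phi_i(1,V_{is}),$$

because $\mathbf n_i'=(0,-\lambda b_i')$. With the second line of (2.5) we obtain

$$\big[H_i(1,v_i^+)-e_i(1;v_i^+|V_{is})\big]-\big[H_i(0,v_i^-)-e_i(0;v_i^-|V_{i0})\big]+2\lambda\sum_{j,k}\omega_kq_{ij}\cdot F^\#(V_{ik},V_{jk})=0.$$

The two relative entropies agree by (2.8), which proves (2.10). Summation over $i$ gives (2.11). ∎

We use maximum norms over the nodes of a patch and write $\operatorname{osc}v=\max_{i,j\in P}|v_i-v_j|$.

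**Lemma 2.** *There are $\lambda_0>0$ and $\varepsilon_0\in(0,r]$ such that for $|\lambda|\le\lambda_0$ and $v^-\in\mathcal K_{2r}^P$ the system (2.7)–(2.8) has exactly one solution with $V_{ik}$ and $v_i^+$ within $\varepsilon_0$ of $v_i^-$. The Jacobian of the system is uniformly invertible on this neighborhood. The map $v^+=\Psi(v^-)$ is smooth, and*

$$\|\Psi-\mathrm{id}\|_{C^2}\le C|\lambda|. \tag{2.12}$$

*On $\mathcal K_r^P$ it is injective and uniformly Lipschitz, and*

$$|V_{ik}-v_i^-|+|v_i^+-v_i^-|\le C|\lambda|\operatorname{osc}v^-. \tag{2.13}$$

*Proof.* At $\lambda=0$ the nodes decouple, and $V_{ik}=v_i^+=v_i^-$ is a solution by (2.6). Let $Z_k$ and $z$ be perturbations of $V_{ik}$ and $v_i^+$ in the kernel of the Jacobian there. We use (1.3) and cancel the invertible factors $w_i\varphi''$ and $(w_i\varphi'')^{1/2}$. This gives

$$(QZ)_k-B_{kk}Z_k+\delta_{ks}z=0,\qquad Z_s-z=Z_0,$$

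and therefore $(QZ)_k=(\delta_{ks}-\delta_{k0})Z_0$.

Multiply by $\mathcal L(\theta_k)$, where $\mathcal L$ is the Legendre polynomial of degree $s$ on $[0,1]$, and sum over $k$. Identify $Z$ with its interpolant. The quadrature has degree $2s-1$, so the left side is $\int_0^1\mathcal LZ'\,d\theta=0$. The right side is $(\mathcal L(1)-\mathcal L(0))Z_0=2Z_0$, since $s$ is odd. Hence $Z_0=0$ and $QZ=0$, so $Z=0$ and $z=0$.

The system has bounded size, and its parameters $w_i,b_i,q_{ij},v_i^-$ range over a compact set. The implicit function theorem thus gives a locally unique solution, smooth in $(v^-,\lambda)$ with uniform bounds. Since $\Psi=\mathrm{id}$ at $\lambda=0$, we obtain (2.12). The same bound holds for $V_{ik}-v_i^-$.

By (2.4) and (2.6), a state that is constant on $P$ solves the system for every $\lambda$. If $\operatorname{osc}v^-\le r$, the segment from $v^-\in\mathcal K_r^P$ to the constant state given by one of its entries lies in $\mathcal K_{2r}^P$. Then (2.13) follows from the derivative bound. If $\operatorname{osc}v^->r$, it follows from the bound $C|\lambda|$.

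The Lipschitz bound follows by the same distinction. Finally, two points of $\mathcal K_r^P$ with the same image differ by $O(\lambda)$, so the segment between them lies in $\mathcal K_{2r}^P$. By (2.12) they coincide. ∎

### 2.3 Conforming Spectral Element Meshes

In this simplest case a sweep can be written down directly. Take a uniform rectangular mesh with an even number of elements in each direction and LGL nodes of degree $N\ge p+1$. Let $S$ be the usual operator in (1.4) for this mesh. It satisfies $\sum_jS_{ij}\chi(y_j)=w_i\nabla\chi(y_i)$ for all continuous piecewise tensor polynomials of degree $N$, with the gradient taken in the element of node $i$.

Color the vertices by the parities of their indices. Let $\delta^\alpha$, $1\le\alpha\le2^d$, be the sum of the multilinear hat functions of color $\alpha$. In stage $\alpha$ put

$$\tau=\delta^1+\dots+\delta^{\alpha-1}+\theta\delta^\alpha,\qquad \tau_i=\tau(y_i),\qquad b_i=w_i\nabla\tau(y_i),\qquad q_{ij}=\tfrac12\big(\delta^\alpha(y_i)+\delta^\alpha(y_j)\big)S_{ij}.$$

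The patches are the groups of elements around the vertices of color $\alpha$. They decouple because $S$ connects different elements only at common face points, and $\delta^\alpha$ vanishes on patch boundaries. Applying $S$ to $\chi(y,\tau(y))$ and to $\delta^\alpha\chi(y,\tau(y))$ gives (2.3).

This construction needs elements and costs one polynomial degree. The next one has neither restriction.

### 2.4 General Grids

We use an algebraic completion of the kind familiar from the construction of multidimensional SBP operators [4].

**Lemma 3.** *Let $E$ and $\Lambda$ be linear maps from a finite dimensional space into $\mathbb R^P$. Assume that $E$ is injective and $(E\chi)^T\Lambda\chi=0$ for all $\chi$. Then there is a skew-symmetric matrix $W$ with $WE=\Lambda$ and $\|W\|\le3\|\Lambda E^\dagger\|$, where $E^\dagger$ is the pseudoinverse.*

*Proof.* Put $Y=\Lambda E^\dagger$ and $\Pi=EE^\dagger$. For $x\in\mathbb R^P$ and $\chi=E^\dagger x$ we have $x^T\Pi Yx=(E\chi)^T\Lambda\chi=0$. So $\Pi Y$ is skew-symmetric, and so is $W=Y-Y^T-\Pi Y$. Moreover $Y^TE=(\Pi Y)^TE=-\Pi YE$, whence $WE=YE=\Lambda$. ∎

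**Lemma 4.** *Assume (G1) and (G2). For $h\le h_0$ there is a sweep with $L=2^d+2$ stages. Its bounds and $h_0$ depend only on $d,p,\kappa$.*

*Proof.* The first stage spreads the nodes of each cube of a tiling over several time levels. The middle stages move the vectors $b_i$ between cubes with the times frozen. The last stage brings all nodes to $\tau=1$.

**Step 1 (Cubes and intermediate times).** Let $\ell_0\ge4\kappa$. By (G1), each point of a cube of side at least $\ell_0$ is within $3\kappa\sqrt d$ of a node in its interior. Markov's inequality bounds the gradient of $\Omega\in\mathcal P_{2p}$ on the cube by $C(d,p)\ell_0^{-1}\sup|\Omega|$. We can therefore fix $\ell_0$ such that on all these cubes

$$\sup|\Omega|\le2\max_{\text{nodes}}|\Omega|,\qquad \Omega\in\mathcal P_{2p}. \tag{2.14}$$

For small $h$, tile the torus by half-open cubes $D$ of a common side $\ell\in[(2p+1)\ell_0,\,2(2p+1)\ell_0]$, with an even number in each direction. Let $D(i)$ be the cube containing node $i$. In each $D$ choose $2p+1$ disjoint subcubes of side $\ell_0$, numbered $k=0,\dots,2p$. Put $\sigma_i=k/(2p)$ for the nodes in subcube $k$ and $\sigma_i=0$ for all other nodes. Write $X_i=(y_i,\sigma_i)$, and let $3D$ be the concentric cube of side $3\ell$.

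Apply (2.14) on each subcube, extend the bounds to $3D$ by equivalence of norms, and interpolate in $\tau$. This gives

$$\sup_{3D\times[0,1]}|\Omega|\le C\max_{i\in D}|\Omega(X_i)|,\qquad \Omega\in\mathcal P_{2p}^+. \tag{2.15}$$

So every linear functional on $\mathcal P_{2p}^+$ that is bounded by a constant times the left side has a representation $\sum_{i\in D}\rho_i\Omega(X_i)$ with bounded $\rho_i$. Also, the evaluation map $E\chi=(\chi(X_i))_i$ on $\mathcal P_p^+$ is injective with bounded pseudoinverse, both on a cube and on a block of $2\times\dots\times2$ cubes. Below we apply Lemma 3 to each of the $d$ components and set $2q=W$.

**Step 2 (First stage).** Choose bounded vectors $\gamma_i$ such that on each cube

$$\sum_{i\in D}\gamma_i\Omega(X_i)=-\sum_{i\in D}w_i\int_0^{\sigma_i}\nabla\Omega(y_i,\mu)\,d\mu,\qquad \Omega\in\mathcal P_{2p}^+. \tag{2.16}$$

Take the cubes as patches, and put $\tau_i=\theta\sigma_i$ and $b_i=\theta\gamma_i$. At $\theta=1$ the right side of (2.3) is

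$$(\Lambda\chi)_i=\big[\gamma_i\chi+2\sigma_i(w_i\nabla\chi+\gamma_i\partial_\tau\chi)\big](X_i).$$

Consequently,

$$(E\chi)^T\Lambda\chi=\sum_{i\in D}\big[\gamma_i\partial_\tau(\tau\chi^2)+w_i\sigma_i\nabla(\chi^2)\big](X_i).$$

This vanishes by (2.16) with $\Omega=\partial_\tau(\tau\chi^2)\in\mathcal P_{2p}^+$. Lemma 3 gives bounded $q_{ij}$ that satisfy (2.3) at $\theta=1$. Applying that identity to $\chi(y,\theta\tau)$ gives (2.3) for every $\theta$.

**Step 3 (Middle stages).** For $y_j\in3D$ choose a bounded nodal vector $\rho^{D,j}$, supported in $D$, with

$$\sum_k\rho_k^{D,j}\Omega(X_k)=\int_0^1\Omega(y_j,\mu)\,d\mu,\qquad \Omega\in\mathcal P_{2p}^+.$$

If $c_{ij}\ne0$, the cubes $D(i)$ and $D(j)$ coincide or touch. So we may define

$$\tilde\gamma=\gamma+\sum_{i,j}c_{ij}\,\rho^{D(i),j}.$$

By (2.16) and the exactness in (G2),

$$\sum_{i\in D}\tilde\gamma_i\Omega(X_i)=\sum_{i\in D}w_i\int_{\sigma_i}^1\nabla\Omega(y_i,\mu)\,d\mu,\qquad \Omega\in\mathcal P_{2p}^+. \tag{2.17}$$

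Since $\sum_ic_{ij}=0$, we also have

$$\tilde\gamma-\gamma=\sum_{i,j}c_{ij}\big(\rho^{D(i),j}-\rho^{D(j),j}\big).$$

Each term of this sum annihilates the values $(\Omega(X_k))_k$ for all $\Omega\in\mathcal P_{2p}^+$.

There are $2^d$ tilings by blocks of $2\times\dots\times2$ cubes, obtained from one another by shifts. Each term is supported in a single block of at least one of them. Assign it to one such tiling, and let $\beta^\alpha$ be the sum of the terms assigned to tiling $\alpha$. These vectors are bounded, $\tilde\gamma-\gamma=\sum_\alpha\beta^\alpha$, and on each block $P$ of tiling $\alpha$

$$\sum_{i\in P}\beta_i^\alpha\Omega(X_i)=0,\qquad \Omega\in\mathcal P_{2p}^+. \tag{2.18}$$

In the $\alpha$-th middle stage take these blocks as patches, and put

$$\tau_i=\sigma_i,\qquad b=\gamma+\beta^1+\dots+\beta^{\alpha-1}+\theta\beta^\alpha.$$

The right side of (2.3) is $\beta_i^\alpha\chi(X_i)$. Lemma 3 applies by (2.18) with $\Omega=\chi^2$.

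**Step 4 (Last stage).** Take the cubes as patches again, and put $\tau_i=1-(1-\theta)(1-\sigma_i)$ and $b_i=(1-\theta)\tilde\gamma_i$. Let $\Lambda$ now be the right side of (2.3) at $\theta=0$. Then

$$(E\chi)^T\Lambda\chi=\sum_{i\in D}\big[\tilde\gamma_i\partial_\tau\big((1-\tau)\chi^2\big)+w_i(1-\sigma_i)\nabla(\chi^2)\big](X_i).$$

This vanishes by (2.17) with $\Omega=\partial_\tau((1-\tau)\chi^2)$. Lemma 3 gives (2.3) at $\theta=0$. Applying it to $\chi(y,1-(1-\theta)(1-\tau))$ gives (2.3) for every $\theta$. ∎

*Proof of Theorem 2 (a) and (b).* Take the sweep of Lemma 4. Define $T$ by passing to entropy variables, applying the patch maps $\Psi$ of the $L$ stages in order, and passing back. Each stage changes the state by at most $C\lambda$. We reduce $\lambda_0$ so that $LC\lambda_0\le r/4$. Then all intermediate states lie in $\mathcal K_r$, and Lemma 2 applies in every stage.

Each stage is injective and acts patch by patch. This proves (a), with $R$ equal to $L$ times the bound on the patch diameters.

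Now sum (2.9) and (2.10) over the stages. The terms $A_i$ and $H_i$ telescope, and $b_i=0$ at both ends. We obtain (2.1) with

$$\hat f_{ij}=2\sum_{\text{stages}}\sum_k\omega_k\,q_{ij}\cdot f^\#(V_{ik},V_{jk}),\qquad \hat F_{ij}=2\sum_{\text{stages}}\sum_k\omega_k\,q_{ij}\cdot F^\#(V_{ik},V_{jk}).$$

By (2.13), constant data remain constant. The fluxes then equal $2S_{ij}\cdot f$ and $2S_{ij}\cdot F$ with $S=\sum_{\text{stages}}q$. Summing (2.3) over the stages for $\chi\in\mathcal P_p$ gives $\sum_jS_{ij}\chi(y_j)=w_i\nabla\chi(y_i)$. ∎

**Remark 1.** On the Cartesian grid, let $\ell$ be an integer and $1/h$ a multiple of $2\ell$. All choices in Lemma 4 can then be made periodically, and $T$ commutes with shifts by $2\ell$ nodes. Theorems 1 and 2 thus concern the same grid, the same unknowns and the same discrete entropy. They differ only in the period of the scheme.

To summarize, one time step consists of $2^d+2$ rounds of independent problems of bounded size, and each of them conserves the primary quantities and the entropy.

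## 3 Accuracy and Convergence

### 3.1 Order of Accuracy

*Proof of Theorem 2 (c).* Let $\bar v(y,\tau)$ be the entropy variable of the exact solution during one step. A derivative of order $a$ in $y$ and $b$ in $\tau$ is $O(h^{a+b}\lambda^b)$ for $a+b\le p+1$. In a given stage insert

$$V_{ik}=\bar v\big(y_i,\tau_i(\theta_k)\big),\qquad v_i^-=V_{i0},\qquad v_i^+=V_{is}.$$

Both sides of (2.8) vanish. To compute the residual of (2.7), fix $(i,k)$ and put $\mathbf g(y,\tau)=\mathbf f^\#(V_{ik},\bar v(y,\tau))$. At the point $(y_i,\tau_i(\theta_k))$ the function $\mathbf g$ equals $\mathbf f(\bar v)$. By (1.3), its first derivatives there are half those of $\mathbf f(\bar v)$. The right sides below are evaluated at this point.

Expand the spatial components of $\mathbf g$ to degree $p$ and apply (2.3). The second term of (2.7) becomes

$$\lambda\omega_k\big[b_i'\cdot f+\tau_i'(w_i\nabla\cdot f+b_i\cdot f_\tau)\big]+O(\lambda h^{p+1}). \tag{3.1}$$

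The first term of (2.7) minus its right side equals

$$\sum_lQ_{kl}\big(\mathbf n_i(\theta_k)+\mathbf n_i(\theta_l)\big)\cdot\mathbf g\big(y_i,\tau_i(\theta_l)\big).$$

Here $\mathbf g(y_i,\tau_i(\theta))$ is a polynomial of degree $p$ in $\theta$ up to $O((\lambda h)^{p+1})$. As $\mathbf n_i$ is affine and $s\ge p+1$, the sum is

$$\omega_k\big[-\lambda b_i'\cdot f+\tau_i'(w_iu_\tau-\lambda b_i\cdot f_\tau)\big]+O\big((\lambda h)^{p+1}\big). \tag{3.2}$$

The leading terms of (3.1) and (3.2) add up to $\omega_k\tau_i'w_i(u_\tau+\lambda\nabla\cdot f)=0$. So the residual is $O(\lambda h^{p+1})$.

Both the inserted values and the solution of (2.7)–(2.8) are within $O(\lambda h)$ of $v_i^-$, and the Jacobian is uniformly invertible. For small $h$ they therefore differ by $O(\lambda h^{p+1})$. The $L$ stage maps are uniformly Lipschitz, so the error of the full step is $O(\lambda h^{p+1})=O(\Delta t\,h^p)$. ∎

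### 3.2 Stability and Order of Convergence

The Lipschitz bound (2.12) allows growth by $1+C\lambda$ per step, which is too weak for convergence. Exact conservation improves it to $1+C\Delta t$ near smooth solutions. The argument is a discrete form of the relative entropy method of Dafermos and DiPerna [2, 3]. For convergence of the semi-discrete scheme (1.4), see Ranocha [20].

**Lemma 5.** *Let $v,\bar v\in\mathcal K_r^P$ with $|v-\bar v|\le r$. Then*

$$\sum_{i\in P}e_i\big(1;\Psi_i(v)|\Psi_i(\bar v)\big)\le(1+C\lambda\operatorname{osc}\bar v)\sum_{i\in P}e_i(0;v_i|\bar v_i).$$

*Proof.* Fix $\bar v$, and let $J(v)$ be the sum on the left minus the sum on the right. Both $J$ and its gradient vanish at $v=\bar v$. Put

$$\Delta_i^+=A_i(1,\Psi_i(v))-A_i(1,\Psi_i(\bar v)),\qquad \Delta_i^-=A_i(0,v_i)-A_i(0,\bar v_i).$$

Use the third line of (2.5). By (2.11), the terms $H_i$ cancel and $\sum_i(\Delta_i^+-\Delta_i^-)=0$. Hence, for any fixed $j\in P$,

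$$J(v)=-\sum_i\big(\Psi_i(\bar v)-\bar v_i\big)^T\Delta_i^+-\sum_i(\bar v_i-\bar v_j)^T(\Delta_i^+-\Delta_i^-).$$

In the first sum the coefficients are $O(\lambda\operatorname{osc}\bar v)$ by (2.13), and $\Delta_i^+$ is bounded in $C^2$. In the second sum the coefficients are at most $\operatorname{osc}\bar v$, and $\Delta_i^+-\Delta_i^-$ is $O(\lambda)$ in $C^2$ by (2.12) and the definition of $A_i$.

So the Hessian of $J$ is $O(\lambda\operatorname{osc}\bar v)$ on the segment from $\bar v$ to $v$. Taylor's formula gives $|J(v)|\le C\lambda\operatorname{osc}\bar v\,|v-\bar v|^2$, and $|v-\bar v|^2\le C\sum_ie_i(0;v_i|\bar v_i)$. ∎

*Proof of Theorem 2 (d).* Let $\mathcal E(u|\bar u)=h^d\sum_iw_i\eta(u_i|\bar u_i)$. On compact sets of states it is equivalent to the squared discrete $L^2$ distance. We argue by induction and assume

$$\max_i|u_i^n-\bar u_i^n|\le h^{1/4}. \tag{3.3}$$

For small $h$ this implies $u^n\in K^I$. It also implies that the entropy variables computed from $u^n$ and from $\bar u^n$ differ by at most $r$ in every stage. By (2.13), those computed from $\bar u^n$ have oscillation $O(h)$ on every patch. Summing Lemma 5 over the patches and composing the stages gives

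$$\mathcal E(Tu^n|T\bar u^n)\le(1+C\Delta t)\,\mathcal E(u^n|\bar u^n).$$

The gradient of $\eta(a|b)$ vanishes at $a=b$. Thus, on compact convex subsets of $U$,

$$|\eta(a'|b')-\eta(a|b)|\le C\varrho\,(|a-b|+\varrho),\qquad \varrho=|a-a'|+|b-b'|. \tag{3.4}$$

We use this to replace $T\bar u^n$ by $\bar u^{n+1}$. By (c) we have $\varrho\le C\Delta t\,h^p$, and so

$$\mathcal E(u^{n+1}|\bar u^{n+1})\le(1+C\Delta t)\,\mathcal E(u^n|\bar u^n)+C\Delta t\,h^{2p}.$$

Gronwall's inequality bounds the left side by $Ch^{2p}$, with $C$ independent of $n$. Then the maximum error is at most $Ch^{p-d/2}\le Ch^{1/2}$. For small $h$ this gives (3.3) at level $n+1$. ∎

### 3.3 A Fixed Number of Newton Steps

The local system (2.7)–(2.8) need not be solved exactly. Fix $M$ with $2^M\ge4(p+1)$. If $v^-$ is constant on a patch, leave it unchanged. Otherwise take $M$ Newton steps from $V_{ik}=v_i^+=v_i^-$, and call the resulting outgoing values $\tilde v_i$. Let $z_i$ be the deviation of $\tilde v_i$ from its arithmetic mean over the patch. Set

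$$v_i^+=\tilde v_i+\xi+\varepsilon z_i, \tag{3.5}$$

where $\xi\in\mathbb R^m$ and $\varepsilon\in\mathbb R$ are determined by the $m+1$ scalar equations (2.11). This is a correction in the spirit of relaxation [13, 22], but each patch has its own parameters.

**Corollary 1.** *For small $\lambda_0$, (3.5) defines an explicit scheme $\tilde T$ on $K^I$ that satisfies (1.5) exactly. Parts (c) and (d) of Theorem 2 hold for $\tilde T$.*

*Proof.* Put $o=\operatorname{osc}v^-$, $v^*=\Psi(v^-)$ and $\delta=|\tilde v-v^*|$. By Lemma 2 and the quadratic convergence of Newton's method,

$$\delta\le C(\lambda o)^{2^M}\le C\lambda o.$$

For small $\lambda$, it follows from (2.13) that $\sum_i|z_i|^2$ is comparable to $o^2$.

The first equation of (2.11) has the positive definite Jacobian $\sum_i\Phi_i''$ with respect to $\xi$. For $\varepsilon$ in a fixed small interval it therefore has a unique small solution, with $|\xi(\varepsilon)|\le C(\delta+|\varepsilon|o)$. Along this solution, $\dot v_i=z_i+\xi'(\varepsilon)$ satisfies $\sum_i\Phi_i''\dot v_i=0$. Since $v_i^+-(1+\varepsilon)\dot v_i$ is independent of $i$,

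$$\frac d{d\varepsilon}\sum_iH_i(1,v_i^+)=\sum_i(v_i^+)^T\Phi_i''\dot v_i=(1+\varepsilon)\sum_i\dot v_i^T\Phi_i''\dot v_i\ge c\sum_i|z_i|^2\ge c\,o^2.$$

The state $v^*$ satisfies (2.11). By (2.5), the defect in the second equation at $\varepsilon=0$ is therefore, for any $j\in P$,

$$\sum_ie_i(1;v_i^+|v_i^*)+\sum_i(v_i^*-v_j^*)^T\big[A_i(1,v_i^+)-A_i(1,v_i^*)\big]=O(\delta o).$$

Hence there is a unique small root, and $|\varepsilon|\le C\delta/o\le C\lambda$. It satisfies $|v^+-v^*|\le C\delta$.

Each stage again changes the state by $O(\lambda o)$, so all stages are defined. Explicitness and (1.5) follow as before. Under (3.3) all oscillations are $O(h^{1/4})$, so

$$\max_i|(\tilde Tu^n)_i-(Tu^n)_i|\le C(\lambda h^{1/4})^{2^M}\le C\Delta t\,h^p.$$

For $u^n=\bar u^n$ this proves (c). In the proof of (d), this additional error is absorbed by (3.4). ∎

## 4 Conclusion

We asked whether exact entropy conservation is compatible with a finite domain of dependence in a fully discrete scheme. For translation invariant difference schemes, an integer invariant rules this out for non-linear scalar laws and for the shallow water and Euler equations. Without that invariance it is possible for every system with a convex entropy, at every order and in every dimension. The scheme uses only the original nodal unknowns, satisfies an entropy equality at every node, and converges with order $p>d/2$ to smooth solutions.

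The result is an existence theorem for periodic problems. We have not optimized the patch size or the Courant number $\lambda_0$, and we make no claim about efficiency. As with any EC scheme, dissipation must be added to compute shocks.

## Appendix A: Translation Invariant Schemes for the $p$-System

Consider

$$u^1_t=u^2_x,\qquad u^2_t=W'(u^1)_x,\qquad \eta=W(u^1)+\tfrac12(u^2)^2,\qquad W''>0.$$

The flux Jacobian has zero trace, so Theorem 1 gives no information.

**Proposition 1.** *Let $\lambda>0$ and $(\log W'')''(\bar u^1)\neq0$, as is the case for a polytropic gas. Then no scheme (1.6) with $G$ real analytic near $\bar u$ satisfies the assumptions of Theorem 1.*

*Proof.* Work on a connected neighborhood so small that $(\log W'')''\neq0$ on the range of $G^1$. Let the stencil be $\{a,\dots,b\}$ with $a<b$. On a large periodic grid only one output depends on both $u_a$ and $u_b$. So (1.5) implies that the mixed derivatives of $G$ and of $\eta(G)$ with respect to $u_a$ and $u_b$ vanish.

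Vary one component of $u_a$ by $\mu$ and one component of $u_b$ by $t$. Then $G=\alpha(\mu)+\beta(t)$, and

$$W''(\alpha^1+\beta^1)\,\dot\alpha^1\dot\beta^1+\dot\alpha^2\dot\beta^2=0.$$

Suppose $\dot\alpha^1\dot\beta^1\ne0$ at some point. Then $W''(\alpha^1+\beta^1)$ is locally a function of $\mu$ times a function of $t$. Applying $\partial_\mu\partial_t$ to its logarithm gives $(\log W'')''=0$, a contradiction. Hence both products vanish everywhere.

By analyticity, each component of $G$ is independent of $u_a$ or independent of $u_b$. Shifting one output component by a node preserves (1.5), because $\eta$ is a sum of functions of the separate components. Such shifts thus shorten the stencil by one. Repeating the argument leaves a one-point scheme, which is a shift by primary conservation.

So the original scheme shifts each component separately. The left side of (1.7) is then diagonal, whereas $f'$ is not. ∎

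## Appendix B: Grids from Elementwise Quadrature

Assume (G1). Let the torus be partitioned into elements $\mathcal D$ of diameter at most $\kappa$ in the variable $y$. Let each node be assigned to an element whose closure contains it. Assume that the nodes and weights of each element integrate $\mathcal P_{2p-1}$ exactly. We show that (G2) holds, with a larger constant. No conformity of the elements is needed.

Tile the torus by cubes of side between $\ell_0$ and $2\ell_0$. By (2.14), the least-squares fit in $\mathcal P_{2p}$ to the nodal values in a cube is well defined and bounded. Blend these fits with a smooth partition of unity that has bounded gradients and is subordinate to the tripled cubes. This gives smooth functions $\pi_j$ with bounded gradients, supported within a bounded distance of $y_j$, such that

$$\sum_j\pi_j(y)\,\Omega(y_j)=\Omega(y),\qquad \Omega\in\mathcal P_{2p}.$$

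For a node $i$ of the element $\mathcal D$ define

$$c_{ij}=w_i\nabla\pi_j(y_i)+\frac{w_i}{|\mathcal D|}\Big(\int_{\mathcal D}\nabla\pi_j\,dy-\sum_{k\in\mathcal D}w_k\nabla\pi_j(y_k)\Big).$$

These coefficients are bounded and local. When we multiply by $\Omega(y_j)$ and sum over $j$, the first term gives $w_i\nabla\Omega(y_i)$. The bracket gives the quadrature error of $\nabla\Omega$, which is zero because its components lie in $\mathcal P_{2p-1}$. Finally, $\sum_{i\in\mathcal D}w_i=|\mathcal D|$, so $\sum_ic_{ij}$ is the integral of $\nabla\pi_j$ over the torus, which vanishes. This is (G2).
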